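\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\def\Z{\mathbb Z}\def\P{\mathbb P}\def\E{\mathbb E}
\def\sE{\mathcal E}\def\sC{\mathcal C}\def\1{\mathbf 1}
\def\Cap{\mathrm{Cap}}\def\NN{{\rm (NN)}}

\begin{document}
\title[Spectral dimension of scale-free percolation]{Spectral dimension of scale-free percolation and Hardy-type inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider simple random walk on scale-free percolation and, more generally, on kernel-based spatial random graphs on $\Z^d$ with power-law degrees. We determine its return probability and displacement up to logarithmic factors. For $d\ge2$, the spectral dimension is $\max\{d,2/(1-\zeta)\}$, where $\zeta$ is the largest of four explicit exponents. We assume that nearest-neighbour edges are present, except in the regime where hubs percolate on their own. With these edges present, we also determine the mixing time in a box. The proof treats the degree as an unbounded weight and absorbs it by a Hardy-type inequality.
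\end{abstract}
\maketitle

\section{Introduction}

Much is known about random walk on long-range percolation. Crawford and Sly \cite{CS1} bounded its heat kernel from above, and Can, Croydon and Kumagai \cite{CCK} identified the spectral dimension apart from one critical case. See \cite{CS2,BT} for stable scaling limits, \cite{BCKW,ACSY} for diffusive results under moment conditions, \cite{BBY} for mixing times, and \cite{FHK} for the critical one-dimensional model. In long-range percolation the degrees have exponential tails.

Spatial models of real networks instead have \emph{hubs}, that is, vertices of polynomially large degree. These models include scale-free percolation \cite{DHH}, geometric inhomogeneous random graphs \cite{BKL}, and the weight-dependent or kernel-based families of \cite{GHMM,JKM}. Their recurrence and transience were studied in \cite{HHJ,GHMM,Mo}. The closest quantitative results that we know concern finite graphs. Cipriani and Salvi \cite{CiS} found the mixing time of scale-free percolation on the one-dimensional torus, and Kiwi and Mitsche \cite{KM} found the spectral gap of hyperbolic random graphs. To our knowledge, the spectral dimension has not been determined for any of these models in a regime where the hubs affect it.

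In this paper we determine it for the kernel-based family on $\Z^d$. The following example shows what is different from long-range percolation.

\begin{example}\label{ex:intro}
Give the vertices of $\Z^d$ independent weights with $\P(V_x\ge v)=v^{-\gamma}$, $\gamma>1$. Join $x$ and $y$ with probability $(1\wedge (V_x\vee V_y)|x-y|^{-d})^\delta$, where $\delta>1$. This is a lattice version of the soft Boolean model. A vertex of weight $v$ is joined to every vertex within distance $v^{1/d}$. So, for each $r$, the number of edges of length greater than $r$ at a vertex is unbounded over $\Z^d$, and its mean is at least $cr^{-d(\gamma-1)}$.

One might therefore expect the walk to spread at least as fast as a stable process of index $d(\gamma-1)$ when this index is less than $2$. This is false. For $d\ge2$ and large $\delta$ the walk has the diffusive exponent, although the edge length has infinite second moment. For intermediate $\delta$ its exponent depends on both $\gamma$ and $\delta$. See Example \ref{ex:Boolean}.
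\end{example}

Our starting point is an idea of Cho and Kim \cite{CK}. They study Dirichlet forms whose jump measures have tails that are not uniformly bounded. They dominate the tail by a weight, control that weight only on average, and absorb it into the energy through a Hardy-type inequality. Their theorems require Poincar\'e and volume bounds on all balls, and cannot be quoted for our graphs. Their strategy does carry over, with the degree as the weight.

The proof has three ingredients. The first is a Hardy-type inequality for the degree, which lets us pass from the reversible measure to counting measure at a logarithmic cost. The second is a multiscale Poincar\'e inequality for counting measure. Routing through layers of hubs, which we use for both, is a familiar device in these models; see \cite{HHJ,CiS,KM}. The third is a capacity upper bound. The mean of the tail is too large for this purpose, as Example \ref{ex:intro} shows, so we first contract a ball around each hub. A path count of the kind used for greedy lattice animals \cite{CGGK,GM} shows that this contraction does not collapse large distances. We pass from these inequalities to heat kernel bounds by stationarity, in the spirit of \cite{LOG,Lee,CCK}.

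Section \ref{s:setup} defines the model and states the results, and Section \ref{s:prelim} collects elementary estimates. The three ingredients are proved in Sections \ref{s:Hardy}, \ref{s:PI} and \ref{s:Cap}. Section \ref{s:proof} deduces the main results when nearest-neighbour edges are present, and Section \ref{s:robust} removes this assumption when hubs percolate on their own. Section \ref{s:ex} works out examples.

\medskip
\noindent\textit{Notations:} We write $|x|$ for the $\ell^\infty$-norm, $B(x,r)=\{y\in\Z^d:|x-y|\le r\}$ and $B_r=B(0,r)$. For a finite set $A$, $|A|$ is its cardinality and $f_A$ is the arithmetic mean of $f$ on $A$. Constants depend only on the parameters of the model. Those named $c$ and $C$ may change from line to line, and numbered constants are local to a proof. Given a large integer $n$, we put $L=(\log n)^2$. An event holds \emph{with overwhelming probability} (w.o.p.) if its complement has probability $O(n^{-A})$ for every $A$.

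\section{Setup and main results}\label{s:setup}

\subsection{The model}
Fix $d\ge1$ and parameters
\[
\delta>1,\qquad \gamma>1,\qquad 0\le a<2\gamma-1 .
\]
Let $(V_x)_{x\in\Z^d}$ be independent with $\P(V_x\ge v)=v^{-\gamma}$ for $v\ge1$, and put
\[
\kappa(v,w)=(v\vee w)(v\wedge w)^a .
\]
This kernel is non-decreasing in each variable. Given the weights, distinct vertices $x,y$ are joined independently with probability $\psi(V_x,V_y,x-y)$. Here $\psi(v,w,z)=\psi(w,v,-z)$ and, for some $c_0\in(0,1]$,
\begin{equation}\label{e:psi}
c_0\Big(1\wedge\frac{\kappa(v,w)}{|z|^d}\Big)^\delta\le\psi(v,w,z)\le c_0^{-1}\Big(1\wedge\frac{\kappa(v,w)}{|z|^d}\Big)^\delta .
\end{equation}
Call the resulting graph $G$, and let $\Theta(x)$ be the degree of $x$. Since $\delta>1$,
\begin{equation}\label{e:sum}
\sum_{z\ne0}\psi(v,w,z)\le C\kappa(v,w).
\end{equation}
The conditions on $\gamma$ and $a$ say exactly that $\E\kappa(V_x,V_y)<\infty$ for $x\neq y$. Hence $\E\Theta(0)<\infty$.

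\begin{defn}
Condition \NN\ holds if $\psi(v,w,z)=1$ whenever $z$ is a nearest neighbour of $0$ in $\Z^d$.
\end{defn}

Condition \NN\ is the standing assumption of the main theorems of \cite{CCK}. It is automatic when $\psi=(1\wedge\kappa/|z|^d)^\delta$.

Let $\sC$ be the union of the infinite clusters of $G$. Let $X$ be simple random walk on $G$, with law $P^x$ when started at $x\in\sC$, and put $p_t(x,y)=P^x(X_t=y)/\Theta(y)$. For $A\subset\Z^d$, set
\[
\Theta(A)=\sum_{x\in A}\Theta(x),\qquad \sE_A(f)=\sum_{\{x,y\}\subset A,\ x\sim y}(f(x)-f(y))^2,\qquad\sE=\sE_{\Z^d}.
\]

\subsection{The exponents}
Define
\begin{equation}\label{e:zeta}
\zeta=\max\Big\{2-\delta,\quad 1-\frac{\delta(\gamma-1)}{\gamma},\quad 1-\frac{\gamma-1}{a},\quad 2-\frac{2\gamma}{1+a}\Big\}<1,
\end{equation}
where the third entry is $-\infty$ if $a=0$. When positive, the entries are the exponents of the typical numbers of edges of four kinds between neighbouring cubes, measured in terms of the volume. The four kinds join ordinary vertices to each other, the largest hub to ordinary vertices, the largest hub to smaller hubs, and hubs of equal size to each other. Put
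\[
\beta=\begin{cases}2\wedge d(1-\zeta)&\text{if }\zeta>0,\\ 2&\text{if }\zeta\le0.\end{cases}
\]

\subsection{Main results}

\begin{thm}\label{t:main}
Suppose that \NN\ holds or that $\gamma<1+a$. If $d=1$, suppose also that $\zeta\ne0$. There is $C$ such that the following hold almost surely on $\{0\in\sC\}$.

{\rm(i)} For all large integers $t$,
\begin{equation}\label{e:main}
t^{-d/\beta}(\log t)^{-C}\le p_{2t}(0,0)\le t^{-d/\beta}(\log t)^{C}.
\end{equation}

{\rm(ii)} As $t\to\infty$,
\[
P^0\Big(t^{1/\beta}(\log t)^{-C}\le|X_t|\le\max_{k\le t}|X_k|\le t^{1/\beta}(\log t)^C\Big)\to1 .
\]
The bounds \eqref{e:main} also hold for $\E[p_{2t}(0,0);0\in\sC]$.
\end{thm}

Thus the quenched and annealed spectral dimensions exist and equal $d_s=2d/\beta$. For $d\ge2$ this reads
\[
d_s=\max\Big\{d,\frac2{1-\zeta}\Big\}.
\]

\begin{thm}\label{t:mix}
Suppose that \NN\ holds, and that $\zeta\ne0$ if $d=1$. Consider lazy simple random walk on the subgraph of $G$ induced on a cube of side $r$. There is $C$ such that, with probability tending to one as $r\to\infty$, its relaxation time and its total variation mixing time both lie between $r^\beta(\log r)^{-C}$ and $r^\beta(\log r)^C$.
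\end{thm}

\begin{remark}
For $d=a=1$, the exponent in Theorem \ref{t:mix} agrees with the one found on the torus in \cite{CiS}. We do not optimize the powers of the logarithm. Two situations are not covered. One is $d=1$, $\zeta=0$, which is the analogue of the critical case excluded in \cite{CCK}. The other is a supercritical cluster without \NN\ when $\gamma\ge1+a$.
\end{remark}

\section{Preliminary results}\label{s:prelim}

If $S$ is a sum of independent Bernoulli variables and $\E S=s$, the Chernoff bounds give
\begin{equation}\label{e:Chernoff}
\P(S\ge2s+L)\le e^{-L},\qquad\P(S\le s/2)\le e^{-s/8}.
\end{equation}
We often apply them conditionally on $V_x$. Given $V_x$, the pairs $(V_y,\1_{\{x\sim y\}})$, $y\ne x$, are independent.

Let $V,V'$ be independent weights. For $R\ge2$ and $K\ge1$, define
\[
I(R,K)=\E\Big[\big(1\wedge \kappa(V,V')R^{-d}\big)^\delta;\ (V\vee V')^\gamma\le KR^d\Big].
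\]
Truncating the weights at their typical maximum is the idea behind the effective decay exponent of \cite{GLM}, which is $2-\bar\zeta$ in the notation of the next lemma.

\begin{lem}\label{l:I}
There is a number $\bar\zeta\le\zeta\vee0$, negative if $\zeta<0$, such that
\[
I(R,K)\le CK^{\delta(1+a)/\gamma}(\log R)^2R^{d(\bar\zeta-2)} .
\]
\end{lem}

\begin{proof}
On the event in the definition of $I$, replacing both weights by their minima with $R^{d/\gamma}$ reduces $\kappa$ by a factor of at most $K^{(1+a)/\gamma}$. Split the ranges of the truncated weights into dyadic intervals. This gives the bound, with $\bar\zeta$ the maximum of
\[
h(x,y)=2-\gamma(x+y)-\delta(1-x-ay)_+
\]
on the triangle $0\le y\le x\le1/\gamma$.

The function $h$ is affine on each side of the line $x+ay=1$. So its maximum is attained at a corner or where this line meets the boundary. At $(0,0)$ and $(1/\gamma,0)$ we obtain the first two entries of \eqref{e:zeta}. The line can meet the boundary only on the sides $x=1/\gamma$ and $x=y$, where we obtain the last two entries. Finally, $h(1/\gamma,1/\gamma)=-\delta(1-(1+a)/\gamma)_+\le0$. This value is negative if $\zeta<0$, since then $1+a<\gamma$.
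\end{proof}

\begin{lem}\label{l:bip}
Fix $c\in(0,1]$. Let $S,T$ be disjoint sets of at most $n$ elements, and join the pairs in $S\times T$ independently, each with probability at least $\pi$.

{\rm(i)} If $|S|=|T|=k$ and $\pi k\ge cL$, then w.o.p.\ there is a perfect matching.

{\rm(ii)} If $\pi\ge c$ and $|S|,|T|\ge L$, then w.o.p., for all $f$,
\[
(f_S-f_T)^2\le\frac{36}{c^3|S||T|}\sum_{x\in S,\,y\in T,\ x\sim y}(f(x)-f(y))^2 .
\]
\end{lem}

\begin{proof}
(i) If there is no perfect matching, Hall's theorem gives subsets of $S$ and $T$, of total size $k+1$, with no edge between them. Summing over the size $i$ of the smaller subset bounds the probability by $2\sum_{i\ge1}k^{2i}e^{-\pi ki/2}$.

(ii) By \eqref{e:Chernoff}, w.o.p.\ each $y\in T$ has at least $c|S|/2$ neighbours, and any $x,x'\in S$ have at least $c^2|T|/2$ common neighbours. Then each pair $(x,y)\in S\times T$ is joined by at least $c^3|S||T|/4$ walks of length three. Apply the Cauchy--Schwarz inequality along each walk and sum. An edge occupies each of the three positions in at most $|S||T|$ walks. Therefore $\sum_{S\times T}(f(x)-f(y))^2$ is at most $36c^{-3}$ times the sum over edges, and Jensen's inequality gives (ii).
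\end{proof}

\section{A Hardy-type inequality for the degree}\label{s:Hardy}

The next inequality plays the role of the Hardy-type condition on admissible weights in \cite{CK}. It does not require \NN.

Let $\Lambda$ be $\Z^d$ or a cube with $n$ vertices. For $w\ge1$, let $\Lambda_w=\{x\in\Lambda:V_x\ge w\}$, and let $\Theta_w$ be the degree in the subgraph induced on $\Lambda_w$. Only $w=1$ is needed before Section \ref{s:robust}.

\begin{prop}\label{p:Hardy}
For all large $n$ and $1\le w\le n^{1/\gamma}$ there is a random set $Z\subset\Lambda_w$, with $\P(x\in Z)\le2n^{-2}$ for every $x$, such that for all $f$,
\begin{equation}\label{e:Hardy}
\sum_{\Lambda_w}\Theta_wf^2\le Cw^{1+a}(\log n)^3\Big(\sE_\Lambda(f)+\sum_{\Lambda_w}f^2+\sum_Z\Theta_wf^2\Big).
\end{equation}
If $\Lambda=\Z^d$, then $Z$ is a translation covariant function of the weights and edges.
\end{prop}

\begin{proof}
Let $\Theta^\uparrow(x)$ be the number of neighbours $y\in\Lambda$ of $x$ with $V_y\ge V_x$. Apply $f(x)^2+f(y)^2\le2(f(x)-f(y))^2+3f(y)^2$ to each edge, with $y$ its lighter endpoint. This gives
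\begin{equation}\label{e:orient}
\sum_{\Lambda_w}\Theta_wf^2\le2\sE_\Lambda(f)+3\sum_{\Lambda_w}\Theta^\uparrow f^2 .
\end{equation}
Let $b\ge2$ be a constant to be chosen. Put $v_j=wb^j$, $H_j=\{x\in\Lambda:v_j\le V_x<v_{j+1}\}$ and
\[
m_j=v_j^{-\gamma}\big(v_j^{1+a}\wedge|\Lambda|\big)\quad(j\ge0),\qquad s_j=v_j^{-\gamma}\big(v_jv_{j-1}^a\wedge|\Lambda|\big)\quad(j\ge1).
\]
Then $m_j\le b^as_j$ and $m_j\le b^{1+a-\gamma}m_{j-1}$. By \eqref{e:sum}, the conditional mean of $\Theta^\uparrow(x)$ given $V_x=v$ is at most
\[
C\min\{v^a\E[V;V\ge v],\,|\Lambda|v^{-\gamma}\}.
\]
For $x\in H_j$ this is at most $c_1m_j$, where $c_1$ depends on $b$.

For $j\ge1$, call an edge a \emph{$j$-edge} if it joins $x\in H_j$ to $y\in H_{j-1}$ and $|x-y|^d\le v_jv_{j-1}^a$. Any such pair is joined with probability at least $c_0$. Given the weight of the vertex concerned, the mean number of $j$-edges at $x\in H_j$ is at least $2c_2b^\gamma s_j$, and at $y\in H_{j-1}$ it is at most $c_3s_j$. Here $c_2$ and $c_3$ do not depend on $b$. Call $j\ge1$ \emph{dense} if $s_j\ge L$.

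Let $Z$ consist of the vertices of $\Lambda_w$ with weight greater than $n^{2/\gamma}$, together with
\begin{itemize}
\item every $x\in H_j$ with $\Theta^\uparrow(x)>2c_1m_j+L$;
\item for dense $j$, every $x\in H_j$ with fewer than $c_2b^\gamma s_j$ $j$-edges, and every $y\in H_{j-1}$ with more than $(2c_3+1)s_j$ $j$-edges.
\end{itemize}
By \eqref{e:Chernoff}, $\P(x\in Z)\le2n^{-2}$ for large $n$.

Write $A_j=\sum_{H_j\setminus Z}f^2$ and $\Upsilon=\sE_\Lambda(f)+\sum_Z\Theta_wf^2$. For dense $j$, sum $f(x)^2\le2(f(x)-f(y))^2+2f(y)^2$ over the $j$-edges. We obtain
\[
c_2b^\gamma s_jA_j\le2\Upsilon+2(2c_3+1)s_jA_{j-1}.
\]
Hence, with $c_4$ independent of $b$,
\[
m_jA_j\le c_4b^{a-\gamma}\Upsilon+c_4b^{1+a-2\gamma}m_{j-1}A_{j-1}.
\]
Since $1+a<2\gamma$, we can fix $b$ so that $c_4b^{1+a-2\gamma}\le1$. If $j=0$ or $j$ is not dense, then $m_j\le CLw^{1+a}$. By induction,
\[
m_jA_j\le Cj\Upsilon+CLw^{1+a}\sum_{\Lambda_w}f^2\qquad(j\ge0).
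\]
The set $H_j\setminus Z$ is empty for $j>C\log n$, and on it $\Theta^\uparrow\le2c_1m_j+L$. Summing over $j$ and using \eqref{e:orient} proves \eqref{e:Hardy}.
\end{proof}

\section{Poincar\'e inequality}\label{s:PI}

Throughout this section we assume \NN. Our aim is the following.

\begin{prop}\label{p:PI}
If $Q$ is a cube with $n$ vertices, then w.o.p., for all $f$,
\begin{equation}\label{e:PI}
\sum_Q(f-f_Q)^2\le L^Cn^{\beta/d}\sE_Q(f).
\end{equation}
\end{prop}

The nearest-neighbour edges alone give \eqref{e:PI} with the constant $Cn^{2/d}$. So we may assume that $\zeta>0$, and aim for the constant $L^Cn^{1-\zeta}$.

We may also assume that the side of $Q$ is $2^N$. Indeed, a cube of side $r$ is covered by boundedly many subcubes of side $2^N\in(r/4,r/2]$, arranged in a grid in which neighbouring subcubes share at least half of their vertices. The inequality for these subcubes implies the inequality for their union.

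A \emph{dyadic cube} means a dyadic subcube of $Q$, and a \emph{dyadic volume} is a power of $2^d$. Let $R_m$ be the least constant such that
\[
(f(x)-f_D)^2\le R_m\sE_D(f)
\]
for all dyadic cubes $D$ with $|D|\le m$, all $x\in D$ and all $f$. Nearest-neighbour paths give $R_m\le dm$. If a dyadic cube $D$ is divided into $k$ dyadic cells of equal volume and $S$ contains exactly one point from each cell, Jensen's inequality gives
\begin{equation}\label{e:sample}
(f_S-f_D)^2\le k^{-1}R_{|D|}\,\sE_D(f).
\end{equation}

\begin{lem}\label{l:children}
There are $c_1,c_2$ such that the following holds w.o.p. For every dyadic cube $D$ of volume $m\ge L^{c_2}$, any two children $D',D''$ of $D$, and all $f$,
\begin{equation}\label{e:children}
(f_{D'}-f_{D''})^2\le L^{c_1}m^{-\zeta}(1+R_{m/2^d})\,\sE_D(f).
\end{equation}
\end{lem}

\begin{proof}
We distinguish cases according to which entry of \eqref{e:zeta} equals $\zeta$. All union bounds below are over polynomially many events in $n$. We take $c_2$ large enough that the cells used fit into $D'$ and $D''$, with at least $L$ cells in each.

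\smallskip
Case 1: $\zeta=2-\delta$. Divide $D'$ and $D''$ into cells whose volume $m'$ is the least dyadic volume that is at least $Lm^{\delta-1}$. Each child has $k\ge cm^\zeta/L$ cells. Given the weights, any two vertices of $D$ are joined with probability at least $c_0m^{-\delta}$. So a cell of $D'$ and a cell of $D''$ are joined by an edge with probability at least $\pi=c(1\wedge(m')^2m^{-\delta})$, and $\pi k\ge cL$.

By Lemma \ref{l:bip}(i), w.o.p.\ there are $k$ edges whose sets of endpoints $S'\subset D'$ and $S''\subset D''$ meet each cell exactly once. Then $(f_{S'}-f_{S''})^2\le k^{-1}\sE_D(f)$, and \eqref{e:sample} gives \eqref{e:children}.

\smallskip
Case 2: $\zeta$ is the second or third entry. Put $v=(m/L)^{1/\gamma}$. W.o.p.\ $D$ contains a vertex of weight at least $v$. Fix $h\in D$ and condition on a value $V_h\ge v$. The events $\{y\sim h\}$, $y\in D\setminus\{h\}$, are then independent. We claim that each has probability at least $\pi=L^{-C}m^{\zeta-1}$.

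For the second entry, the probability is at least
\[
c_0(v/m)^\delta=c_0L^{-\delta/\gamma}m^{\zeta-1}.
\]
For the third entry, positivity of $\zeta$ gives $1+a>\gamma$. Hence $u=(m/v)^{1/a}$ lies in $[1,v]$ if $c_2$ is large. If $V_y\ge u$, then $\kappa(V_h,V_y)\ge vu^a=m$. So the probability is at least $c_0u^{-\gamma}=c_0L^{-1/a}m^{\zeta-1}$. This proves the claim.

Use cells of the least dyadic volume that is at least $L/\pi$. Each child has $k\ge L^{-C}m^\zeta$ cells. W.o.p., every $h\in D$ of weight at least $v$ has a neighbour in every cell. Choose one such $h$, and let $S'$ contain one of its neighbours from each cell of $D'$. Then $(f(h)-f_{S'})^2\le k^{-1}\sE_D(f)$. Together with \eqref{e:sample}, this bounds $(f(h)-f_{D'})^2$. The same bound holds for $D''$, and \eqref{e:children} follows.

\smallskip
Case 3: $\zeta=2-2\gamma/(1+a)$. Put $M_j=2^{jd}$ and $v_j=M_j^{1/(1+a)}$. Let $m_j$ be the least dyadic volume that is at least $Lv_j^\gamma$. Then
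\[
k_j:=M_j/m_j\ge 2^{-d}M_j^{\zeta/2}/L .
\]
Let $j_0$ be the least $j$ with $M_j^{\zeta/2}\ge2^dL^2$. Thus $M_{j_0}\le L^C$, and $k_j\ge L$ for $j\ge j_0$.

W.o.p., for $j_0\le j<N$, every dyadic cube of volume $m_j$ contains a vertex with weight in $[v_j,v_{j+1})$. Choose one in each, using only the weights, and call it a $j$-representative. For a dyadic cube $U$ of volume at least $m_j$, let $F_j(U)$ be the mean of $f$ over the $j$-representatives in $U$.

Suppose that $j>j_0$ and $|U|=M_j$. The $j$-representatives and the $(j-1)$-representatives in $U$ form disjoint sets of size at least $k_j$. Each pair from these sets has $\kappa\ge2^{-d}M_j$, so it is joined with probability at least $c$. Lemma \ref{l:bip}(ii), applied conditionally on the weights, gives w.o.p.
\[
(F_j(U)-F_{j-1}(U))^2\le CL^2M_j^{-\zeta}\sE_U(f).
\]
Write $m=M_J$. Averaging over the cubes $U\subset D'$ yields
\[
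(F_j(D')-F_{j-1}(D'))^2\le CL^2m^{-1}M_j^{1-\zeta}\sE_D(f),\qquad j_0<j\le J-1 .
\]
Since $\zeta<1$, the square roots of these bounds grow geometrically in $j$. Hence
\[
(F_{J-1}(D')-F_{j_0}(D'))^2\le CL^2m^{-\zeta}\sE_D(f).
\]
The same holds for $D''$. Lemma \ref{l:bip}(ii) gives the same bound for $(F_{J-1}(D')-F_{J-1}(D''))^2$. Finally, \eqref{e:sample} gives
\[
(F_{j_0}(D')-f_{D'})^2\le L^Cm^{-1}R_{m/2^d}\sE_D(f),
\]
and likewise for $D''$. The triangle inequality now proves \eqref{e:children}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:PI}]
Work on the event of Lemma \ref{l:children}, increasing $c_2$ so that $c_2\zeta\ge c_1$. The mean $f_D$ is the average of the means over the children of $D$. So, for dyadic volumes $m\ge L^{c_2}$,
\[
(1+R_m)^{1/2}\le\big(1+(L^{c_1}m^{-\zeta})^{1/2}\big)(1+R_{m/2^d})^{1/2}.
\]
The product of the prefactors over all such $m$ is bounded. Since $R_m\le dm$ at smaller volumes, we get $R_n\le CL^{c_2}$.

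By orthogonality,
\[
\sum_Q(f-f_Q)^2=\sum_{D}\ \sum_{D'\text{ child of }D}|D'|(f_{D'}-f_D)^2 .
\]
A cube $D$ of volume $m\ge L^{c_2}$ contributes at most $L^Cm^{1-\zeta}\sE_D(f)$, by \eqref{e:children}. A smaller cube contributes at most $dm^2\sE_D(f)$. Cubes of the same volume are disjoint, so summing over the volumes gives the bound $L^Cn^{1-\zeta}\sE_Q(f)$.
\end{proof}

\section{Capacity upper bound}\label{s:Cap}

For finite sets $A\subset B$, let
\[
\Cap(A,B)=\inf\{\sE(f): f=1\text{ on }A,\ f=0\text{ outside }B\}.
\]
This section uses only the upper bound in \eqref{e:psi}.

\begin{prop}\label{p:Cap}
Suppose that $d\ge2$ or $\zeta\ne0$. There is $C$ such that, for all large integers $r$,
\[
\P\big(\Cap(B_r,B_{2r})>r^{d-\beta}(\log r)^C\big)\le C(\log r)^{-2}.
\]
\end{prop}

Write $\ell=\log r$, and attach to each vertex the radius
\[
\rho(x)=\big(V_x^\gamma\,\ell^{-2d-4}\big)^{1/d}.
\]
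A \emph{chain} is a finite sequence of vertices. A step of the chain from $x$ to $y$ costs $0$ if both points lie in some ball $B(z,\rho(z))$ with $z\in B_{4r}$ and $\rho(z)\ge1$. Otherwise it costs $|x-y|$. Let $\varrho(x,y)$ be the least cost of a chain from $x$ to $y$. This is a pseudometric.

\begin{lem}\label{l:contract}
With probability at least $1-C\ell^{-2}$,
\begin{equation}\label{e:good}
V_x^\gamma\le(|x|\vee r)^d\big(\log(|x|\vee r)\big)^3\qquad\text{for all }x\in\Z^d,
\end{equation}
and $\varrho(x,y)\ge r/2$ for all $x\in B_r$ and $y\notin B_{2r}$.
\end{lem}

\begin{proof}
A union bound over dyadic annuli shows that \eqref{e:good} fails with probability at most $C\ell^{-2}$. When it holds,
\[
\rho_*:=\max_{B_{4r}}\rho\le Cr\ell^{-2-1/d}.
\]

Let $u\in[1,r]$ be a power of $2$, and let $k\ge\ell^2$. Consider sequences of distinct points $z_1,\dots,z_k\in B_{4r}$ with $\sum|z_{i+1}-z_i|\le ku\ell^2$. Their number is at most
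\[
|B_{4r}|\,e^k\Big(\sum_{z\in\Z^d}e^{-|z|/(u\ell^2)}\Big)^{k-1}\le Cr^d(Cu^d\ell^{2d})^k .
\]
For each sequence, the probability that $\rho(z_i)\ge u$ for all $i$ is $(u^d\ell^{2d+4})^{-k}$. Sum over $u$ and $k$. Outside an event of probability $o(\ell^{-2})$, there is no such sequence with all radii at least $u$.

Assume this and \eqref{e:good}. Take a chain from $x\in B_r$ to $y\notin B_{2r}$. By taking shortcuts, we may suppose that each ball is used for at most one free step. Let $z_1,\dots,z_k$ be the centres of the balls used, in order. Let $s\ge r$ be the length of the polygon $x,z_1,\dots,z_k,y$. By the triangle inequality, the cost of the chain is at least $s-2\sum_i\rho(z_i)$.

The centres with $u\le\rho(z_i)<2u$ form a subsequence whose polygon has length at most $s$. So there are at most $\ell^2+s/(u\ell^2)$ of them. Summing over the $O(\ell)$ powers $u\le\rho_*$ gives
\[
\sum_i\rho(z_i)\le4\rho_*\ell^2+Cs/\ell\le s/4
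\]
for large $r$. The cost is therefore at least $s/2\ge r/2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:Cap}]
Case 1: $d\ge2$ or $\zeta>0$. Let $\mathcal G$ be the event in Lemma \ref{l:contract}. On $\mathcal G$, the function
\[
f(x)=\big(1-2\varrho(x,B_r)/r\big)_+
\]
equals $1$ on $B_r$ and vanishes outside $B_{2r}$. It satisfies $|f(x)-f(y)|\le1\wedge(2|x-y|/r)$.

Suppose that $f(x)\ne f(y)$ and $R/2\le|x-y|<R$, where $R\ge2$ is a power of $2$. One of the two points lies in $B_{2r}$. If $x\in B_{4r}$, then $\rho(x)<|x-y|$, so $V_x^\gamma\le\ell^{2d+4}R^d$. If $x\notin B_{4r}$, then $|x|\le2R$ and we can use \eqref{e:good}. The same applies to $y$. In all cases
\[
(V_x\vee V_y)^\gamma\le K_RR^d,\qquad K_R=C(\log(r\vee R))^{2d+4}.
\]
In the present case $d(1-\bar\zeta)\ge\beta$. Using Lemma \ref{l:I} and $\beta\le2$, we obtain
\begin{align*}
\E[\sE(f);\mathcal G]&\le Cr^d\sum_R\Big(1\wedge\frac Rr\Big)^2R^dI(R,K_R)\\
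&\le Cr^d\sum_R\Big(1\wedge\frac Rr\Big)^2R^{-\beta}(\log(r\vee R))^C\le r^{d-\beta}\ell^C .
\end{align*}
Markov's inequality finishes this case.

\smallskip
Case 2: $d=1$ and $\zeta<0$. Call an interval \emph{clear} if it is not contained in the closed interval spanned by any edge. We first estimate the probability that $[0,u]$ is not clear.

Let $\theta>0$. With probability at least $1-Cu^{-\theta}$, we have $V_x^\gamma\le(|x|\vee u)^{1+\theta}$ for all $x$. A pair spanning $[0,u]$ at distance in $[R/2,R)$ lies in $B_R$. So the probability in question is at most
\[
Cu^{-\theta}+C\sum_{R\ge u}R^2I(R,R^\theta),
\]
where $R$ runs over powers of $2$. Since $\bar\zeta<0$, Lemma \ref{l:I} bounds this by $Cu^{-\theta}$ if $\theta$ is small.

Take $u=\lceil\ell^{2/\theta}\rceil$. Place $\lfloor r/u\rfloor$ consecutive intervals of length $u$ in each of $[r,2r]$ and $[-2r,-r]$. By Markov's inequality, with probability at least $1-C\ell^{-2}$ at least half of those on each side are clear.

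Let $f$ pass from $1$ on $B_r$ to $0$ outside $B_{2r}$ by changing linearly across the clear intervals, by equal amounts on each side, and staying constant elsewhere. Each change is at most $4u/r$. The span of an edge meets the interiors of at most two clear intervals, and each of them contains an endpoint of the edge. Hence $\sE(f)\le(8u/r)^2\Theta(B_{2r})$. Since $\E\Theta(B_{2r})\le Cr$, Markov's inequality gives the assertion.
\end{proof}

\section{Heat kernel estimates and proofs of the main results}\label{s:proof}

Let $q_t(x,y)$ be the density with respect to $\Theta$ of the continuous-time walk with jump rate one on $\sC$. Let $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ be the inner product and norm of $\ell^2(\sC,\Theta)$. Functions on $\sC$ are extended by zero. Put
\[
\Phi(t)=\E[\Theta(0)q_t(0,0);\,0\in\sC]\le1 .
\]
For a dyadic volume $n$, partition $\Z^d$ into translates $Q$ of a cube $Q_0$ with $n$ vertices.

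\begin{lem}\label{l:trace}
Suppose that there is $c_1$ with the following property. For every large dyadic volume $n$ there are a random set $Z$, with $\P(x\in Z)\le1/n$ for all $x$, and random functions $g_Q$ with $\|g_Q\|\le1$, such that
\begin{equation}\label{e:key}
\|f\|^2\le L^{c_1}\Big(n^{\beta/d}\sE(f)+\sum_Q\langle f,g_Q\rangle^2+\sum_Z\Theta f^2\Big)\qquad\text{for all }f\in\ell^2(\sC,\Theta).
\end{equation}
Suppose also that the joint law of $G$, $Z$ and $(g_Q)$ is invariant under the translations preserving the partition. Then $\Phi(t)\le t^{-d/\beta}(\log t)^C$ for large $t$.
\end{lem}

\begin{proof}
For $x\in\sC$ and $f=q_t(x,\cdot)$, we have $\|f\|^2=q_{2t}(x,x)$. The spectral theorem gives $\sE(f)\le q_t(x,x)/t$. Apply \eqref{e:key} to this $f$, multiply by $\Theta(x)$, sum over $x\in Q_0\cap\sC$ and take expectations. We get
\[
n\Phi(2t)\le L^{c_1}\Big(n^{1+\beta/d}\,\frac{\Phi(t)}t+\sum_Q\E\, T(Q_0,Q)\Big),
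\]
where
\[
T(Q',Q)=\sum_{x\in Q'\cap\sC}\Theta(x)\Big(\langle q_t(x,\cdot),g_Q\rangle^2+\sum_{z\in Z\cap Q\cap\sC}\Theta(z)q_t(x,z)^2\Big).
\]
Invariance gives the mass transport identity $\sum_Q\E\,T(Q_0,Q)=\sum_Q\E\,T(Q,Q_0)$. The semigroup is a contraction and $\Theta(z)q_{2t}(z,z)\le1$. Hence
\[
\sum_QT(Q,Q_0)\le\|g_{Q_0}\|^2+|Z\cap Q_0|,
\]
and the right side has mean at most $2$.

Choose the largest dyadic volume $n$ with $L^{c_1}n^{\beta/d}\le2^{-1-d/\beta}t$. Then, for large $t$,
\[
\Phi(2t)\le2^{-1-d/\beta}\Phi(t)+t^{-d/\beta}(\log t)^C .
\]
Thus $u_k=2^{kd/\beta}\Phi(2^k)$ satisfies $u_{k+1}\le u_k/2+Ck^C$, which implies $u_k\le Ck^C$. Since $\Phi$ is non-increasing, the lemma follows.
\end{proof}

\begin{lem}\label{l:NN}
Under \NN, the hypothesis of Lemma \ref{l:trace} holds.
\end{lem}

\begin{proof}
Let $Z$ be the union of the set in Proposition \ref{p:Hardy}, for $\Lambda=\Z^d$ and $w=1$, and the cubes $Q$ in which \eqref{e:PI} fails. Put $g_Q=n^{-1/2}\1_Q/\Theta$. Then $\|g_Q\|\le1$ and $\langle f,g_Q\rangle^2=nf_Q^2$. In each cube where \eqref{e:PI} holds,
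\[
\sum_Qf^2\le L^Cn^{\beta/d}\sE_Q(f)+\langle f,g_Q\rangle^2 .
\]
Inserting this into \eqref{e:Hardy} gives \eqref{e:key}.
\end{proof}

When $\gamma<1+a$, the hypothesis of Lemma \ref{l:trace} and the positivity of $\P(0\in\sC)$ are proved in Section \ref{s:robust}, independently of the next proof.

\begin{proof}[Proof of Theorem \ref{t:main}]
\emph{Upper bound in {\rm(i)}.} The sequence $p_{2k}(0,0)$ is non-increasing. For large $t$, a Poisson variable of mean $t$ is even and at most $2t$ with probability at least $1/4$. So $p_{2t}(0,0)\le4q_t(0,0)$, and Lemma \ref{l:trace} gives the annealed upper bound. Markov's inequality and the Borel--Cantelli lemma along $t=2^k$ give the almost sure bound along this sequence, with two further powers of the logarithm. Monotonicity extends it to all large $t$.

\smallskip
\emph{Upper bound in {\rm(ii)}.} Let $\tau_B$ be the exit time from $B$, and $T_A^+$ the first positive time at which $X$ is in $A$. For finite $A\subset B$, decompose according to the last visit to $A$ before $\tau_B$. Invariance of $\Theta$ and Dirichlet's principle give
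\begin{equation}\label{e:exit}
\sum_{x\in A\cap\sC}\Theta(x)P^x(\tau_B\le t)\le t\sum_{y\in A\cap\sC}\Theta(y)P^y(\tau_B<T_A^+)\le t\,\Cap(A,B).
\end{equation}
Let $c_1$ be the constant in Proposition \ref{p:Cap}. For $r=2^k$, put
\[
t_k=\lfloor r^\beta(\log r)^{-c_1-2}\rfloor,\qquad h_k(x)=\1_{\sC}(x)P^x(\tau_{B(x,3r)}\le t_k).
\]
For $x\in B_r$ we have $B_{2r}\subset B(x,3r)$. So \eqref{e:exit} gives $\sum_{B_r}h_k\le t_k\Cap(B_r,B_{2r})$. By translation invariance, $h_k\le1$ and Proposition \ref{p:Cap}, we obtain $\E h_k(0)\le Ck^{-2}$. Hence $h_k(0)\to0$ almost surely.

Given $t$, take the least $k$ with $t_k\ge t$, and put $r(t)=3\cdot2^k$. Then $r(t)\le t^{1/\beta}(\log t)^C$, and $P^0(\tau_{B_{r(t)}}\le t)\to0$ almost surely on $\{0\in\sC\}$.

\smallskip
\emph{Lower bounds.} Since $\E\Theta(0)<\infty$, the Borel--Cantelli lemma gives $\Theta(B_R)\le CR^d(\log R)^2$ for all large $R$, almost surely. By the Cauchy--Schwarz inequality,
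\[
P^0(|X_t|\le R)^2\le\Theta(B_R)\,p_{2t}(0,0).
\]
Taking $R=r(t)$ proves the lower bound in (i). Taking $R=t^{1/\beta}(\log t)^{-C}$ with $C$ large, and using the upper bound in (i), proves the lower bound in (ii). The annealed lower bound follows from the almost sure one, because $\P(0\in\sC)>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:mix}]
Let $\Lambda$ be the cube, $n=r^d$, and $\Theta_\Lambda$ the degree in the induced graph. The relaxation time of the lazy walk is
\[
t_{\rm rel}=2\sup_f\ \frac{\min_{s\in\mathbb R}\sum_\Lambda\Theta_\Lambda(f-s)^2}{\sE_\Lambda(f)},
\]
where the supremum is over non-constant $f$. With probability at least $1-2/n$, the set $Z$ in Proposition \ref{p:Hardy} is empty. Applying \eqref{e:Hardy} to $f-f_\Lambda$, and then Proposition \ref{p:PI}, gives $t_{\rm rel}\le r^\beta(\log r)^C$.

For the lower bound, take the capacity minimizer for concentric balls of radii $\lfloor r/8\rfloor$ and $2\lfloor r/8\rfloor$ inside $\Lambda$. It equals $1$ on at least $cn$ vertices of $\Lambda$, and $0$ on at least $cn$ others. Proposition \ref{p:Cap} gives $t_{\rm rel}\ge r^\beta(\log r)^{-C}$ with probability tending to one.

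For a lazy irreducible reversible chain with least stationary mass $\pi_{\min}$, the mixing time at distance $1/4$ satisfies
\[
(t_{\rm rel}-1)\log2\le t_{\rm mix}\le\lceil t_{\rm rel}\log(4/\pi_{\min})\rceil;
\]
see \cite[Section 12.2]{LP}. Here $\pi_{\min}\ge n^{-2}$, so the bounds transfer to $t_{\rm mix}$.
\end{proof}

\section{Graphs without nearest-neighbour edges}\label{s:robust}

In this section $\gamma<1+a$, and \NN\ is not assumed.

\begin{lem}
$\P(0\in\sC)>0$.
\end{lem}

\begin{proof}
Put $u_j=2^{j(1+a)/d}$ and $U_j=\{x:2^j\le V_x<2^{j+1}\}$. Fix $c_1$ with $c_1+1\le c_12^{(1+a)/d}$. Given its weight, a vertex of $U_j$ has a neighbour in $U_{j+1}$ within distance $u_j$, except with probability at most $\exp(-c2^{j(1+a-\gamma)})$. By the Borel--Cantelli lemma, for all large $j$ the set $U_j\cap B_{c_1u_j}$ is non-empty and each of its points has a neighbour in $U_{j+1}\cap B_{c_1u_{j+1}}$. So $\sC\ne\emptyset$ almost surely, and translation invariance gives the claim.
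\end{proof}

\begin{prop}
The hypothesis of Lemma \ref{l:trace} holds.
\end{prop}

\begin{proof}
Divide the cubes $Q$ into dyadic cells of volume $M$, where $M$ is the least dyadic volume that is at least $L^{c_1}$. Put $w=(M/L)^{1/\gamma}$. Since $1+a>\gamma$, we can choose $c_1$ so that
\begin{equation}\label{e:w}
w^{1+a}\ge LM .
\end{equation}
Let $H=\{x:V_x\ge w\}$, and call the other vertices \emph{light}. Index the cells by $z\in\Z^d$, and let $h(z)$ be the heaviest vertex of cell $z$. A cell misses $H$ with probability at most $e^{-L}$.

The set $Z$ will be a union of finitely many exceptional sets. Each contains a given vertex with probability $O(n^{-2})$, and each has the required invariance. Let $f\in\ell^2(\sC,\Theta)$.

\smallskip
\emph{Step 1: a Poincar\'e inequality on $H$.} The variables
\[
\widetilde V_z=\big(1-(1-V_{h(z)}^{-\gamma})^M\big)^{-1/\gamma}
\]
are independent and have the same law as the original weights. If $h(z)\in H$, put $u=(w/V_{h(z)})^\gamma\le1$. Then $\widetilde V_z^{-\gamma}\ge1-e^{-Lu}\ge u/2$, that is, $V_{h(z)}\ge2^{-1/\gamma}w\widetilde V_z$.

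W.o.p.\ all cells of $Q$ meet $H$. On this event, \eqref{e:w} shows for large $n$ that distinct cells $z,z'$ of $Q$ satisfy
\[
\frac{\kappa(V_{h(z)},V_{h(z')})}{|h(z)-h(z')|^d}\ge\frac{\kappa(\widetilde V_z,\widetilde V_{z'})}{|z-z'|^d}.
\]
Consider the model on the cells of $Q$ with weights $\widetilde V$, with all nearest-neighbour edges present, and with the other edge probabilities equal to the left side of \eqref{e:psi}. By thinning conditionally on the weights, we can couple it with $G$ so that w.o.p.\ each of its edges $\{z,z'\}$ other than the nearest-neighbour ones gives an edge $\{h(z),h(z')\}$ of $G$.

Next, let $x,x'\in H\cap Q$ be distinct, with $|x-x'|\le2M^{1/d}$. There are at least $L$ other points $h(z)\in Q$ within distance $C(LM)^{1/d}$ of $x$. By \eqref{e:w}, each is adjacent to both $x$ and $x'$ with conditional probability at least $c$, independently. So w.o.p.\ all such pairs are joined by paths of length two through these points. Each edge belongs to at most $L^C$ of the paths.

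Use these paths to replace the nearest-neighbour edges of the coarse model, and to join each point of $H\cap Q$ to the heaviest vertex of its cell. Proposition \ref{p:PI} for the coarse model then gives, w.o.p.,
\[
\sum_{H\cap Q}(f-\bar f_Q)^2\le L^Cn^{\beta/d}\sE_Q(f)\qquad\text{for all }f,
\]
where $\bar f_Q$ is the mean of $f$ over the points $h(z)\in Q$. Put the cubes where this fails into $Z$.

Let $g_Q=(M/n)^{1/2}/\Theta$ at the points $h(z)\in Q\cap\sC$, and $g_Q=0$ elsewhere. Then $\|g_Q\|\le1$ and $n\bar f_Q^2=M\langle f,g_Q\rangle^2$. Consequently,
\begin{equation}\label{e:step1}
\sum_Hf^2\le L^C\Big(n^{\beta/d}\sE(f)+\sum_Q\langle f,g_Q\rangle^2+\sum_Z\Theta f^2\Big).
\end{equation}

\smallskip
\emph{Step 2: the degree on $H$.} Given $V_x=v\ge w$, the mean number of light neighbours of $x$ is at most $Cvw^a$, by \eqref{e:sum}. The mean number of its neighbours in $H$ is at least $cvw^{a-\gamma}\ge cL$, as we see by counting those within distance $(vw^a)^{1/d}$. By \eqref{e:Chernoff}, w.o.p.\ $\Theta(x)\le Cw^\gamma\Theta_w(x)$, where $\Theta_w$ is the degree within $H$. Add the exceptions to $Z$, together with the set from Proposition \ref{p:Hardy} for this $w$. That proposition gives
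\begin{equation}\label{e:step2}
\sum_H\Theta f^2\le L^C\Big(\sE(f)+\sum_Hf^2+\sum_Z\Theta f^2\Big).
\end{equation}

\smallskip
\emph{Step 3: light vertices.} By \eqref{e:sum} and \eqref{e:Chernoff}, there is $\Delta\le L^C$ such that a given light vertex has w.o.p.\ at most $\Delta$ light neighbours. Let $Z_1$ consist of the light vertices that violate this bound or lie in a cell missing $H$. Add $Z_1$ to $Z$. Let $G'$ be the graph induced on the remaining light vertices, and put $k=\lceil LM^\delta/c_0\rceil$.

Choose a maximal family of disjoint connected $k$-element subsets of $G'$ as follows. Give all such subsets independent uniform labels, and accept a subset if and only if no intersecting subset with a smaller label is accepted. Each subset intersects a bounded number of others. So almost surely there is no infinite sequence of successively intersecting subsets with decreasing labels, and the rule is well defined. It is also invariant.

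Condition on the weights, the labels and the edges between light vertices. Each vertex of $G'$ is then adjacent to the heaviest vertex of its cell with probability at least $c_0M^{-\delta}$, independently. So an accepted set has no edge to $H$ with conditional probability at most $e^{-L}$. Add the accepted sets with no such edge to $Z$.

If $S$ is connected, $|S|\le k$, and an edge $\{x,y\}$ joins $x\in S$ to $y\notin S$, then
\begin{equation}\label{e:piece}
\sum_Sf^2\le2kf(y)^2+2k^2\big(\sE_S(f)+(f(x)-f(y))^2\big).
\end{equation}
First apply this to the accepted sets outside $Z$, with $y\in H$. Each $y$ is used at most $\Theta(y)$ times.

By maximality, every component of the rest of $G'$ has fewer than $k$ vertices. If such a component lies in $\sC$, it has an edge to an accepted set or to $H\cup Z_1$. Apply \eqref{e:piece} to these components. A vertex $y$ of an accepted set is used at most $\Delta$ times, and any vertex $y$ is used at most $\Theta(y)$ times. Altogether,
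\begin{equation}\label{e:step3}
\sum_{\sC}f^2\le L^C\Big(\sE(f)+\sum_H\Theta f^2+\sum_Z\Theta f^2\Big).
\end{equation}

Finally, add to $Z$ the set from Proposition \ref{p:Hardy} with $w=1$. Applying that proposition, and then \eqref{e:step3}, \eqref{e:step2} and \eqref{e:step1}, proves \eqref{e:key}.
\end{proof}

\section{Examples}\label{s:ex}

\begin{example}[Scale-free percolation]
In \cite{DHH}, the edge probability is
\[
1-\exp(-\lambda W_xW_y|x-y|^{-\alpha}),
\]
and we take $\P(W_x\ge w)=w^{-(\tau-1)}$. With $V_x=W_x^{d/\alpha}$, this is our model for $a=1$, $\delta=\alpha/d$ and $\gamma=\alpha(\tau-1)/d$. The second entry of \eqref{e:zeta} never exceeds the larger of $2-\delta$ and $2-\gamma$. Hence $\zeta=2-(\delta\wedge\gamma)$.

Suppose that $\delta>1$ and $1<\gamma<2$, so that the degrees have finite mean and infinite variance. For every $d\ge1$ and $\lambda>0$, the infinite cluster has spectral dimension
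\[
d_s=\max\Big\{d,\ \frac{2}{(\delta\wedge\gamma)-1}\Big\}.
\]
No edges need to be added. If $\gamma\ge2$ and nearest-neighbour edges are added, the same formula holds for $d\ge2$. In that case, for $d=1$, it holds when $\delta<2$, while $d_s=1$ when $\delta\wedge\gamma>2$.
\end{example}

\begin{example}[Soft Boolean model]\label{ex:Boolean}
The model of Example \ref{ex:intro} has $a=0$ and satisfies \NN. For $d\ge2$,
\[
d_s=\max\Big\{d,\ \frac2{\delta-1},\ \frac{2\gamma}{\delta(\gamma-1)}\Big\}.
\]
If $\gamma<1+2/d$, then $\E\sum_{x\sim0}|x|^2=\infty$. Nevertheless, $\beta=2$ and $d_s=d$ as soon as $\delta\ge2\gamma/(d(\gamma-1))$. For $\gamma<\delta<2\gamma/(d(\gamma-1))$, the last entry is the largest and $\beta=d\delta(\gamma-1)/\gamma$. This is strictly larger than the index $d(\gamma-1)$ suggested by the edge lengths.
\end{example}

\begin{example}[Other kernels]
Suppose that $\gamma-1<a<2\gamma-1$. Then \NN\ is not needed. If $\delta$ is large enough that the first two entries of \eqref{e:zeta} are negative, then for every $d\ge1$,
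\[
d_s=\max\Big\{d,\frac{2a}{\gamma-1}\Big\}\quad\text{if }a\le1,\qquad
d_s=\max\Big\{d,\frac{2(1+a)}{2\gamma-1-a}\Big\}\quad\text{if }a\ge1 .
\]
Together with the preceding examples, this shows that each entry of \eqref{e:zeta} determines the spectral dimension on an open set of parameters.
\end{example}

\end{document}
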